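\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Tartar's theorem and Hamilton--Jacobi equations]{On the failure of Tartar's compactness theorem for Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that genuine nonlinearity does not force the gradients to converge strongly in the vanishing viscosity limit for Hamilton--Jacobi equations. In every dimension $n\ge4$ there are a coercive polynomial Hamiltonian, affine on no line, and a Lipschitz datum for which no subsequence of the gradients converges almost everywhere. In high dimension the same happens for a smooth datum and a smooth genuinely nonlinear Hamiltonian.
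\end{abstract}

\maketitle

\section{Introduction}

Tartar~\cite{Tartar} discovered that a nonlinear flux suppresses oscillations in the solutions of a scalar conservation law. After one integration in space, his result concerns the problem
\begin{equation}\label{e:HJ}
\partial_tu^\eps+H(Du^\eps)=\eps\Delta u^\eps\quad\text{in }(0,\infty)\times\R^n,\qquad u^\eps(0,\cdot)=g,
\end{equation}
with a smooth Hamiltonian $H$, and it reads as follows.

\begin{theorem}[Tartar 1979~\cite{Tartar}]\label{t:Tartar}
Let $n=1$, let $H$ be affine on no interval, and let the data $g=g_\eps$ be uniformly Lipschitz. Then every sequence $\eps\to0$ has a subsequence along which $Du^\eps$ converges in $\mathrm L^1_{\rm loc}$.
\end{theorem}

For conservation laws in several dimensions the corresponding statement is due to Lions, Perthame and Tadmor~\cite{LPT}. The other multidimensional version of the problem is~\eqref{e:HJ} itself. For a fixed Lipschitz datum, $u^\eps$ converges to the viscosity solution $u$ of $\partial_tu+H(Du)=0$, with uniform error $O(\sqrt\eps)$ on bounded time intervals~\cite{CL}. Moreover $|Du^\eps|\le\Lip g$, so only the values of $H$ on a ball matter, and $Du^\eps\rightharpoonup Du$. This leaves the following question:

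\smallskip
\emph{If $H$ is affine on no segment, does $Du^\eps$ converge strongly to $Du$?}
\smallskip

The answer is negative even under a quantitative form of the hypothesis. We call $H$ \emph{genuinely nonlinear} on a set $K\subset\R^n$ if there is $k$ such that
\begin{equation}\label{e:GN}
\sum_{j=2}^k|\partial_e^jH(P)|>0\qquad\text{for all }P\in K\text{ and all unit vectors }e.
\end{equation}
A polynomial which is affine on no line is genuinely nonlinear on $\R^n$.

\begin{theorem}\label{t:main}
In each of the following two settings there are $H$, $g$, a bounded open set $Q\subset(0,\infty)\times\R^n$ on which $u$ is smooth, and $c>0$ such that
\begin{equation}\label{e:main}
\int_Q|Du^\eps-Du|\ge c\qquad\text{and}\qquad\int_Q|u^\eps-u|\ge c\sqrt\eps\qquad\text{for all small }\eps>0.
\end{equation}
\begin{itemize}
\item[(A)] The dimension $n\ge4$ is arbitrary, $H$ is a coercive polynomial which is affine on no line, and $g$ is Lipschitz.
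\item[(B)] The dimension is $n=85$, $g$ is smooth with bounded derivatives of every positive order, and $H$ is smooth and genuinely nonlinear on $\{|P|\le\Lip g+1\}$.
\end{itemize}
In particular, $Du^\eps$ does not converge almost everywhere along any sequence $\eps\to0$.
\end{theorem}

\begin{remark}
The Hamiltonian depends only on the gradient, and neither $H$ nor $g$ depends on $\eps$. Since $u$ is smooth on $Q$, the oscillations there are caused by the viscosity. We have not tried to minimize the dimension in~(B).
\end{remark}

For convex Hamiltonians the situation is well understood. The equation gives $H(Du^\eps)\rightharpoonup H(Du)$, which implies strong convergence if $H$ is strictly convex. For convex $H$ and semiconcave $g$, strong convergence follows from the propagation of semiconcavity. Quantitative compactness and convergence estimates can be found in~\cite{ACN,CGM}. For nonconvex Hamiltonians, Evans~\cite{Evans} developed adjoint and compensated compactness methods to study the limit in~\eqref{e:HJ}; see also~\cite{CGT}. To our knowledge the question above had remained undecided. Irregular solutions of the inviscid equation are constructed in~\cite{BDN,TY}.

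The second inequality in~\eqref{e:main} should be compared with the work of Qian, Sprekeler, Tran and Yu~\cite{QSTY}. They show that the rate $\sqrt\eps$ is attained at a point, for a Lipschitz datum and a Hamiltonian which is affine on a segment. For uniformly convex $H$ the rate improves to $\eps|\log\eps|$, see~\cite{CD}. By Theorem~\ref{t:main}, genuine nonlinearity gives no improvement, even in $\mathrm L^1$ and for smooth data.

Our construction has three ingredients.

First, a nonnegative Hamiltonian which vanishes on two circles admits compactly supported stationary solutions, which we call \emph{dents}. They allow oscillations to persist although $H$ is affine on no segment.

Second, we place structure at all scales near a null set. In unit time the viscosity leaves on that set a pattern of wavelength and amplitude $\sqrt\eps$. A collision of two shocks then creates a centered rarefaction wave, a classical effect of nonconvexity~\cite{Dafermos}, and this wave copies the pattern onto an open set.

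Third, for part~(B), we show that the necessary multiscale structure can develop from smooth data, and that every Hamilton--Jacobi equation can be realized along a kink of a genuinely nonlinear one.

The dimensions $n=2,3$ are not covered by Theorem~\ref{t:main}, although the version with $\eps$-dependent data already fails for $n=2$; see Remark~\ref{r:two}. Our Hamiltonians have degenerate Hessian at the relevant slopes, and we do not know whether a polynomial Hamiltonian can be combined with a smooth datum.

\section{Proof of Theorem~\ref{t:main}~(A)}

All equations below have the form
\begin{equation}\label{e:gen}
\partial_tw+G(Dw)=\sum_ia_i\partial_i^2w,
\end{equation}
with $G$ smooth and constants $a_i\ge0$. We allow $G$ to change at finitely many times. Solutions, subsolutions and supersolutions are understood in the viscosity sense and are Lipschitz in space, uniformly in time. We freely use the standard theory~\cite{BCD,CIL,GGIS}: existence, comparison, contraction in the supremum norm, preservation of Lipschitz bounds in each direction, classical regularity if all $a_i>0$, and finite speed of propagation if all $a_i=0$. We also use Hopf's formula~\cite{BE}: the solution of $\partial_tw+h(\partial_sw)=0$ with datum $b|s|$, $b>0$, is $\max_{|q|\le b}(qs-th(q))$.

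Three simple lemmas serve both parts of the theorem. The first is a form of the estimate of~\cite{CL} whose constant does not depend on the Hamiltonian.

\begin{lemma}\label{l:error}
Let $w$ solve~\eqref{e:gen}, and suppose that $a_i\le\nu$ for $i\in I$. Let $\bar w$ be the solution with the same datum and with these $a_i$ replaced by $0$. If the datum is $L$-Lipschitz, then $|w-\bar w|\le L\sqrt{2|I|\nu t}$.
\end{lemma}

\begin{proof}
The sup-convolution $w^\delta(t,x)=\sup_{y\in\R^I}\big(\bar w(t,x+y)-|y|^2/2\delta\big)$ is a subsolution of the equation for $\bar w$, and $\bar w\le w^\delta\le\bar w+L^2\delta/2$. A test function touching it from above satisfies $\partial_i^2\varphi\ge-1/\delta$ for $i\in I$. Hence $w^\delta-L^2\delta/2-|I|\nu t/\delta\le w$ by comparison. Optimize in $\delta$, and argue symmetrically for the upper bound.
\end{proof}

\begin{lemma}\label{l:osc}
Let $Q=I\times\Omega$ be bounded, open and nonempty. Suppose that there are $c,C>0$ such that, for all small $\eps$, all $t\in I$ and all balls $B\subset\Omega$ of radius $C\sqrt\eps$,
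\[
\inf_B(u^\eps-u)(t,\cdot)\le-2c\sqrt\eps,\qquad\sup_B(u^\eps-u)(t,\cdot)\ge-c\sqrt\eps.
\]
Then~\eqref{e:main} holds, with a different constant.
\end{lemma}

\begin{proof}
The functions $u^\eps-u$ are uniformly Lipschitz in space. Thus $u^\eps-u\le-\frac74c\sqrt\eps$ on a fixed fraction of $B$, and $u^\eps-u\ge-\frac54c\sqrt\eps$ on another fixed fraction. By Poincar\'e's inequality, $\int_B|Du^\eps-Du|\ge c'|B|$. Sum over a maximal disjoint family of balls and integrate in time.
\end{proof}

A function $w$ is \emph{$(\Sigma,C)$-supported} if for every point $x_0$ there is $P\in\Sigma$ such that
\[
w(x)\ge w(x_0)+P\cdot(x-x_0)-C|x-x_0|^2\qquad\text{near }x_0.
\]
Then $|P|\le\Lip w$, and a test function touching $w$ from above at $x_0$ has gradient $P$. Put
\[
S(p)=(|p|^2-2p_1)(|p|^2-2p_2),\qquad\Gamma=\{p\in\R^2:S(p)=0\}.
\]

\begin{lemma}\label{l:dent}
For every $\delta>0$ there is a $\delta$-Lipschitz function $d$ on $\R^2$ which is negative on $(-1,1)^2$, vanishes elsewhere, and is $(\Gamma,C)$-supported for some $C$.
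\end{lemma}

\begin{proof}
For $\alpha\ge1$ let $f(\alpha,\beta)=\alpha-\sqrt{\alpha^2+\beta^2}$. Then $-\beta^2/2\le f\le0$, and $f=0$ only for $\beta=0$. Moreover $|Df|^2=2\partial_\alpha f\le\beta^2/\alpha^2$. For large $b$ set
\[
d(x)=\max\{f(x_1+b,x_2\pm1),\ f(x_2+b,x_1\pm1)\}\quad\text{on }[-1,1]^2,
\]
and $d=0$ elsewhere. In the open square, an active piece provides the supporting paraboloid. At all other points we take $P=0$, because $d\ge-\frac12\dist(\cdot,\{d=0\})^2$.
\end{proof}

Next we describe the collision. A smooth function $h$ on $\R$ is a \emph{switch} if $h(\pm1)=0$, $h(2)=-3$, the restriction of $h$ to $[-1,1]$ has a unique minimum point, which is nondegenerate and lies in $(-\frac14,\frac14)$, and for some $c>0$
\begin{equation}\label{e:switch}
\begin{aligned}
h(q)&\ge-(q+1)+c(q+1)(2-q)&&\text{on }[-1,2],\\
h(q)&\le-3(q-1)-c(q-1)(2-q)&&\text{on }[1,2].
\end{aligned}
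\end{equation}
Switches exist: for instance, one may prescribe $h=(q^2-1)/4$ on $[-1,\frac12]$ and any germ at $q=2$ with value $-3$ and slope $-2$. The property is stable under perturbations which are small in $\mathrm C^2([-1,2])$ and vanish at $-1,1,2$. Let
\[
A_1=-s,\qquad A_2=2s+3(t-1),\qquad A_3=s,
\]
and define
\begin{equation}\label{e:U}
U(t,s)=\begin{cases}\max\{A_1,\min\{A_2,A_3\}\}&t\le1,\\ \max_{|q|\le1}\big(qs-(t-1)h(q)\big)&t\ge1.\end{cases}
\end{equation}
For $t<1$ there are kinks at $s=1-t$ and $s=3(1-t)$, and $U(1,s)=|s|$. By~\eqref{e:switch} and Hopf's formula, $U$ solves $\partial_tU+h(\partial_sU)=0$. We record three properties.
\begin{itemize}
\item[(U1)] $U$ is nondecreasing in $t$. For some $c_0>0$ it is smooth, with $\partial_tU\ge c_0$, in the cone $|s|<c_0(t-1)$.
\item[(U2)] Every supergradient $(\tau,q)$ of $U$ satisfies either $\tau=-h(q)$, or $(\tau,q)=(3\mu,1+\mu)$ with $\mu\in[0,1]$.
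\item[(U3)] Every subgradient has $q\in[-1,2]$, and $\tau=q+1$ if $q>1$.
\end{itemize}
For (U2), note that $U$ is convex on $\{t>1\}$, equals $|s|$ near $(1,s)$ when $s\ne0$, and has no supergradient at $(1,0)$.

\begin{proof}[Proof of Theorem~\ref{t:main}~(A)]
Let first $n=4$. We write points as $(x,y,s)\in\R^2\times\R\times\R$ and gradients as $P=(p,r,q)$.

\smallskip
\emph{Step 1: The Hamiltonian.} Put $\ell(q)=1-2q$ and
\[
T(r,q)=S(r,q-2)\,\big(r^2+(q-2)^2+2r\big).
\]
This polynomial is even in $r$, its leading part is $(r^2+q^2)^3$, and $T(0,q)=(q-2)^5(q-4)$. Take a switch which equals $\ell+T(0,\cdot)^2$ near $q=2$. On $[-1,2]$ it has the form $\ell+k_0T(0,\cdot)^2$ with $k_0$ smooth. Approximate $k_0$ in $\mathrm C^2$ by a polynomial $k$ with $k(\pm1)=k_0(\pm1)$. We obtain a polynomial switch
\[
h=\ell+k\,T(0,\cdot)^2,\qquad k(2)>0.
\]
Adding to $k$ a small multiple of a high even power of $q^2-1$, we may assume that $k(q)\to+\infty$ as $|q|\to\infty$. Define
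\begin{gather*}
H(P)=\ell(q)+(k(q)+Wr^2)\,T(r,q)^2+(1+|P|^2)^mS_h(p,q)^2,\\
S_h(p,q)=(3|p|^2+2h(q)p_1)(3|p|^2+2h(q)p_2).
\end{gather*}
Here $W>0$ is chosen below, and $2m$ exceeds the degree of the first two terms.

The polynomial $H$ is coercive: the second term dominates $\ell$ when $(r,q)$ is large, and $S_h\to\infty$ when $(r,q)$ is bounded and $|p|\to\infty$. Now restrict $H$ to a line. If $S_h\not\equiv0$ on it, then $H$ has degree at least $2m$. If $S_h\equiv0$, then $(r,q)$ is not constant, so $T$ has degree $6$. Also $k+Wr^2\not\equiv0$, because $k(2)>0$. In either case $H$ has degree at least $12$ on the line.

Let $P_1=(0,0,-1)$, $P_2=(0,0,2)$, $P_3=(0,0,1)$, and let $\Gamma'=(\Gamma\times\{0\})\cup(\{0\}\times\Gamma)\subset\R^2\times\R^2$. By construction,
\begin{equation}\label{e:eq}
H(p,0,q)=h(q)\ \text{ if }p\in-\tfrac13h(q)\Gamma,\qquad H(P)=\ell(q)\ \text{ if }P\in P_2+\Gamma'.
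\end{equation}
Fix $c_1\in(0,1)$ with $k>0$ on $[2-c_1,2+c_1]$. For $q\in[-1,2-c_1]$ and $|r|\le r_0$, with $r_0$ small, $T^2$ is bounded away from zero and equals $T(0,q)^2+O(r^2)$. Hence, for large $W$,
\begin{equation}\label{e:ineq}
H(P)\ge\ell(q)\ \text{ if }|q-2|\le c_1,\qquad H(P)\ge h(q)\ \text{ if }q\in[-1,2-c_1],\ |r|\le r_0.
\end{equation}

We claim that, for some $c>0$ and all small $\delta$, whenever $|P-P_2|\le\delta$ and $\mu\in[0,1]$,
\begin{align}
H(\mu P+(1-\mu)P_1)&\ge\mu\,\ell(q)+c\mu(1-\mu),\label{e:ch1}\\
H(\mu P+(1-\mu)P_3)&\le\mu H(P)-c\mu(1-\mu).\label{e:ch2}
\end{align}
For~\eqref{e:ch1} put $q_\mu=-1+\mu(q+1)$. If $q_\mu\ge2-c_1$, the left side is at least $\ell(q_\mu)=\mu\ell(q)+3(1-\mu)$. Otherwise it is at least $h(q_\mu)\ge-(1-c')\mu(q+1)$ for some $c'>0$, and $-(1-c')(q+1)-\ell(q)$ is close to $3c'$. For~\eqref{e:ch2}, the function $\mu\mapsto H(\mu P+(1-\mu)P_3)-\mu H(P)$ vanishes at $0$ and $1$ and is $\mathrm C^1$-close to $h(1+\mu)+3\mu$. So~\eqref{e:switch} applies.

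\smallskip
\emph{Step 2: The datum.} Fix a small $\delta\le\frac12$, depending only on $H$, and take $d$ from Lemma~\ref{l:dent}. The function $e(x,y,\sigma)=\max\{d(x),d(y,\sigma)\}$ is negative on $(-1,1)^4$, vanishes elsewhere, and is $(\Gamma',C)$-supported. Write $e_\lambda=\lambda e(\cdot/\lambda)$ and $d_\lambda=\lambda d(\cdot/\lambda)$. Choose $b\ge6$ and then $b'\ge2b$ such that
\[
e_b\le\min e\ \text{ on }[-3,3]^4,\qquad d_{b'}\le2\min e_b\ \text{ on }[-b,b]^2.
\]
Fix an integer $\rho>b$ and let $\lambda_i=\rho^{-i}$. For an integer $K$ to be chosen, let $N=4b'\rho^{2K}$ and
\[
w_0=\sum_{i\ge1}\sum_{z\in\Z^3}e_{\lambda_i}\big(\cdot-\lambda_i(Nz,2)\big).
\]
The summands have disjoint supports, and those of generation $i$ lie in $\{\lambda_i\le\sigma\le3\lambda_i\}$. So $w_0$ is nonpositive and $\delta$-Lipschitz. For a function $w(t,x,y,\sigma)$ set
\[
A[w]=A_2+w(t,x,y,s+2t-2),\qquad\text{so that}\qquad\partial_tA[w]+\ell(\partial_sA[w])=\partial_tw.
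\]
Our datum is $g=\max\{A_1,\min\{A[w_0],A_3\}\}$, evaluated at $t=0$. In Steps 2--4 the constants $c,C$ are independent of $K$ and $\eps$.

Given a small $\eps$, choose $j$ with $\lambda_{j+1}<\sqrt\eps\le\lambda_j$. Put $\bar\lambda=\lambda_{j-K}$ and $\Lambda=N\lambda_{j+K}=4b'\bar\lambda$. Let $\underline w$ be the sum of the generations $i<j-K$ of $w_0$ and of the functions $e_{b\bar\lambda}(\cdot-(\Lambda z,0))$, $z\in\Z^3$. These summands again have disjoint supports, so $\underline w$ is $\delta$-Lipschitz and $(\Gamma',C/\bar\lambda)$-supported. The lattices $N\lambda_i\Z^3$ are nested. Therefore the new dents lie below all dents of the generations $j-K,\dots,j+K$, and
\begin{equation}\label{e:under}
\underline w\le w_0+C\lambda_{j+K},\qquad 2\underline w(x,y,0)\ge D_\eps(x):=\sum_{z\in\Z^2}d_{b'\bar\lambda}(x-\Lambda z).
\end{equation}

Let $w^\eps$ solve $\partial_tw^\eps=\eps\Delta w^\eps$ with datum $w_0$, and put $a(x,y)=-\frac12w^\eps(1,x,y,0)\ge0$. Keeping a single dent of generation $j$ in the heat kernel representation, we get
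\begin{equation}\label{e:a}
a\ge c\sqrt\eps\qquad\text{on }N\lambda_j\Z^3.
\end{equation}

\smallskip
\emph{Step 3: Before the collision.} For a large constant $\kappa$ write
\[
f\vee f'=\kappa\eps\log\big(\exp(f/\kappa\eps)+\exp(f'/\kappa\eps)\big),\qquad f\wedge f'=-\big((-f)\vee(-f')\big).
\]
These differ from the maximum and the minimum by at most $\kappa\eps$. Their first derivatives are convex combinations, with weights $\mu$ and $1-\mu$, of those of $f$ and $f'$. Their Laplacians are the same combinations plus, respectively minus, $\mu(1-\mu)|Df-Df'|^2/\kappa\eps$.

By~\eqref{e:ch1}, $A_1\vee A[w^\eps]$ is a supersolution of~\eqref{e:HJ} if $\kappa$ is large. For $t\le1$ the inequality $A_3\le A[w^\eps]$ implies $s\ge3(1-t)$. At such points the weight of $A_1$ in $A_1\vee A_3$ is at most $\exp(-6(1-t)/\kappa\eps)$. So $A_1\vee A_3$ is a supersolution there, up to a constant multiple of this quantity, whose integral over $[0,1]$ is $O(\eps)$. Consequently $A_1\vee\min\{A[w^\eps],A_3\}$ becomes a supersolution on $[0,1]$ after we add a function of $t$ of size $O(\eps)$. This gives
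\begin{equation}\label{e:up1}
u^\eps(1,\cdot)\le\max\{-s,\min\{2s+w^\eps(1,\cdot),s\}\}+C\eps\le U(1-a/3,s)+C\eps.
\end{equation}
The last inequality is trivial for $s\le0$ and for $s\ge a$. In between, $w^\eps(1,\cdot)\le-2a+\delta s\le-a$.

Now suppose that a test function touches $A[\underline w]\wedge A_3$ from above. It still does so if $\underline w$ is replaced by its supporting paraboloid. At the contact point we then have $P=DA[\underline w]\in P_2+\Gamma'$, $\partial_tA[\underline w]=-\ell(q)=-H(P)$ and $\Delta A[\underline w]\ge-C/\bar\lambda$. By~\eqref{e:ch2}, for large $\kappa$ the function
\[
\max\{A_1,A[\underline w]\wedge A_3\}-C\eps t/\bar\lambda-C\lambda_{j+K}
\]
is a subsolution. It lies below $g$ at $t=0$, by~\eqref{e:under}. Hence
\begin{equation}\label{e:low1}
u^\eps(1,\cdot)+C(\rho^{-K}\sqrt\eps+\eps)\ge\max\{-s,\min\{2s+\underline w,s\}\}\ge U(1+D_\eps/3,s).
\end{equation}
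For the last inequality we use $\underline w\ge(D_\eps-s)/2\ge\min\{D_\eps,-s\}$ for $s\ge0$.

\smallskip
\emph{Step 4: After the collision.} The function $U(t-a/3,s)$ is a supersolution of the inviscid equation. Indeed, its subgradients are $(\tau,-\tau Da/3,q)$, where $(\tau,q)$ is a subgradient of $U$. Since $\delta$ is small, \eqref{e:ineq} applies. If $q\le2-c_1$, then $\tau+H\ge\tau+h(q)\ge0$. Otherwise $\tau+H\ge q+1+\ell(q)=2-q\ge0$, by (U3).

The function $U(t+D_\eps/3,s)$ is a subsolution. By monotonicity we may replace $D_\eps$ at a contact point by a supporting paraboloid, with slope $p\in\Gamma$. The test function then has derivatives $(\tau,\tau p/3,0,q)$, where $(\tau,q)$ is a supergradient of $U$. In the first case of (U2), $\tau+H=0$ by~\eqref{e:eq}. In the second case, $\tau+H\le0$ by~\eqref{e:ch2} with $P=(p,0,2)$, since $H(P)=-3$.

Combining this with \eqref{e:up1}, \eqref{e:low1} and Lemma~\ref{l:error}, we obtain for $1\le t\le1+\tau_0$
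\[
U(t+D_\eps/3,s)-\mathcal E\le u^\eps\le U(t-a/3,s)+\mathcal E,\qquad\mathcal E=C\big(\sqrt{\tau_0}+\rho^{-K}+\sqrt\eps\big)\sqrt\eps.
\]
Letting $\eps\to0$ shows that $u=U$ for these times. Let
\[
Q=\{1+\tau_0/2<t<1+\tau_0,\ (x,y)\in(0,1)^3,\ |s|<c_0\tau_0/4\}.
\]
By~\eqref{e:a} and (U1), we have $u^\eps-u\le-c_2\sqrt\eps+\mathcal E$ at the points of $Q$ with $(x,y)\in N\lambda_j\Z^3$, where $c_2>0$ is independent of $K$ and $\tau_0$. At the points with $x_1\in\Lambda(\Z+\frac12)$ we have $D_\eps=0$, and so $u^\eps-u\ge-\mathcal E$. Fix $K$ large and $\tau_0$ small, so that $\mathcal E\le c_2\sqrt\eps/3$ for small $\eps$. Both spacings are $O(\sqrt\eps)$, and Lemma~\ref{l:osc} gives~\eqref{e:main}.

For $n>4$, add the squares of the remaining components of the gradient to $H$, and keep the same datum.
\end{proof}

\section{Proof of Theorem~\ref{t:main}~(B)}

We first treat an equation whose Hamiltonian changes three times, and then remove the time dependence by means of collisions. Fix a smooth, even, convex function $\Theta$ with $\Theta(\xi)=|\xi|$ for $|\xi|\ge1$, and let $\Theta_\varrho=\varrho\,\Theta(\cdot/\varrho)$. By convexity,
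\begin{equation}\label{e:Theta}
0\le\partial_\varrho\Theta_\varrho\le1-|\Theta_\varrho'|.
\end{equation}

Let $d_1,\dots,d_{17}$ be the points of $(\{-1,0,1\}^2\times\{0,1\})\setminus\{(0,0,1)\}$. In the variables $Z=(X,s,y,z)\in\R^3\times\R\times\R^{17}\times\R^{60}$, with $X=(x_1,x_2,x_3)$, consider the compact set
\[
E=\Big\{(X,s,0,0):\ X=\sum_{j\ge1}3^{-j}d_{i_j}\text{ for some sequence }(i_j),\ |s|\le x_3\Big\}.
\]
The first lemma produces this fractal from smooth data.

\begin{lemma}\label{l:fractal}
There are a smooth Hamiltonian $G$ on $\R^{81}$ and a smooth datum $g_1$, with bounded derivatives of every positive order, with the following property. Up to an additive constant, the solution of $\partial_tw+G(Dw)=0$ at time $3$ is a function $F$ satisfying
\[
F=0\ \text{ on }E,\qquad F\le-c\dist(\cdot,E)\ \text{ on }\R^{81},\quad\text{for some }c>0.
\]
\end{lemma}

\begin{proof}
The idea is to confine the trajectories of a control problem to a track with infinitely many junctions. The constraints are carried in from the initial datum along the variables $z$.

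\smallskip
\emph{Step 1: Tracks and obstacles.} Let $I_j=[3-\frac1j,3-\frac1{j+1}]$. Let $\gamma\ge0$ vanish outside these intervals. On each $I_j$, let it be a rescaled copy of a fixed smooth bump whose superlevel sets are intervals, normalized by $\int_{I_j}\dot\gamma^2=\vartheta3^{-j}$. Then $\gamma$ is smooth and $\|\gamma\|_{\mathrm C^2}\le C\sqrt\vartheta$. The small constant $\vartheta$ is fixed in Step 3. After a dilation of $(X,s)$, it suffices to prove the lemma for $E'=\frac\vartheta{12}E$. Put
\[
m(t)=-\int_0^t\dot\gamma^2,\qquad v(a)=\frac1{12}\sum_{i=1}^{17}a_i^2d_i\quad(a\in\R^{17}).
\]
A \emph{track} is a curve $Z(t)$ with $y=\gamma e_{i_j}$ on $I_j$ and $y=0$ elsewhere, $X(t)=\int_0^tv(\dot y)$, $z=0$, and constant $s$ satisfying $|s|\le x_3(3)$. Tracks are smooth, and their positions at time $3$ form the set $E'$.

Let $\psi_\alpha(t,Z)$, $1\le\alpha\le60$, be the following functions:
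\begin{itemize}
\item the $36$ functions $y_i$, $\ \pm(\sum_iy_i-\gamma)$, $\ |y_i-\gamma/2|-\gamma/2$;
\item the $8$ functions $\pm x_k-m(t)$, $\ x_3\pm s+m(t)-m(3)$;
\item the $16$ functions $\pm z_\beta$, where $\beta$ is the index of one of the preceding eight.
\end{itemize}
Each $\psi_\alpha$ is nonnegative along every track, independent of $z_\alpha$, and $1$-Lipschitz in $Z$ for the $\ell^1$-norm $|\cdot|_1$. Take a smooth compactly supported $\kappa\ge0$ with $\kappa(0)=3$ and $\kappa=0$ on $[1,\infty)$. For a large $M$ define
\[
\varphi_\alpha=m+\kappa+\psi_\alpha,\qquad R_\alpha^\pm(t,Z)=\pm Mz_\alpha+\varphi_\alpha(t\mp z_\alpha,Z).
\]

Denote the gradients in $X,y,z$ by $p,q,r$. For $|p|_\infty\le2$ let
\[
K(p,q)=\min_a\big(a\cdot q+v(a)\cdot p+|a|^2\big)=-\sum_i\frac{q_i^2}{4(1+d_i\cdot p/12)},
\]
and extend $K$ smoothly. Let $S_\alpha^\pm=\pm r_\alpha-M+c_\alpha(q)$, where $c_\alpha=1-q_i^2$ if $\psi_\alpha=|y_i-\gamma/2|-\gamma/2$, and $c_\alpha=0$ otherwise.

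We use the regularized maximum $\mathfrak m$ of~\cite[Lemma I.5.18]{Demailly}, that is, the convolution of the maximum with a product of even mollifiers supported in $[-1,1]$. It is smooth and monotone, it commutes with the addition of constants, and $\max\le\mathfrak m\le\max+1$. It equals the maximum when one argument exceeds all the others by at least $2$. Set
\[
G=\mathfrak m\big(K-|r|^2,(S_\alpha^\pm)_{\alpha,\pm}\big),\qquad g_1=-\mathfrak m\big((-\tilde R_\alpha^\pm)_{\alpha,\pm}\big),
\]
where $\tilde R^\pm_\alpha\ge R^\pm_\alpha(0,\cdot)$ is obtained from $R_\alpha^\pm(0,\cdot)$ by replacing the absolute value, if present, by $\Theta$. Let $w$ be the corresponding solution.

\smallskip
\emph{Step 2: The lower bound.} Write $Y=(X,s,y)$, fix a track, and put
\[
V=m(t)-2|Y-Y(t)|_1-\tfrac34M|z|_1,\qquad\underline w=\min\{V,(R_\alpha^\pm)_{\alpha,\pm}\}.
\]
We show that $\underline w\le w$ if $M$ is large. This gives $w(3,\cdot)\ge m(3)$ on $E'$. In this step $C$ is independent of $M$.

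Any two distinct functions among the $\tilde R_\alpha^\pm$ have sum at least
\[
6-(M+C)|z|_1-2|Y-Y(0)|_1\ge6+2V(0,Z).
\]
If the smallest of them is at most $V+2$, all the others therefore exceed it by at least $2$, and $g_1$ coincides with it. Otherwise $g_1\ge V+1$. Thus $g_1\ge\underline w(0,\cdot)$.

Suppose that a test function touches $\underline w$ from above at $(t,Z)$. It still does so after each $|y_i-\gamma/2|$ is replaced by an expression $\pm(y_i-\gamma/2)$ which agrees with it at that point. Then $\underline w$ is a minimum of finitely many smooth pieces. The space-time gradient $(\tau,P)$ of the test function is a convex combination of the gradients of the active pieces. Let $\mu_\alpha^\pm$ be the weight of $R_\alpha^\pm$.

Taking $a=\dot y(t)$ in the definition of $K$, we bound $\tau+K(p,q)$ from above by the same combination of the numbers
\[
\mathcal Df=\partial_tf+\dot Y(t)\cdot D_Yf-\dot m(t).
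\]
These vanish for the pieces of $V$ and are bounded by $C$ for the other pieces. We claim that
\begin{equation}\label{e:K}
\tau+K(p,q)-|r|^2\le0.
\end{equation}

If $z=0$, then $R_\alpha^\pm$ can be active only if $Y=Y(t)$ and $\kappa(t)+\psi_\alpha(t,Z(t))=0$. This nonnegative function of time then has a minimum at $t$, and so $\mathcal DR_\alpha^\pm=0$. For the pieces coming from an absolute value this argument applies when $\gamma(t)>0$. When $\gamma(t)=0$, it suffices to note that $\dot\gamma$, $\dot y$ and $\dot\kappa$ all vanish at $t$.

If $z\ne0$, then $R_\alpha^\pm>V$ whenever $\pm z_\alpha\ge0$. Hence every active piece $f$ satisfies $-\sum_\alpha\operatorname{sign}(z_\alpha)\partial_{z_\alpha}f\ge\frac34M$. So $|r|_1\ge\frac34M$, and~\eqref{e:K} follows for large $M$.

Next, the quantity $\partial_tf\pm\partial_{z_\alpha}f-M$ vanishes for $f=R_\alpha^\pm$ and is at most $C-M/4$ for every other piece. Also $c_\alpha(q)\le6(1-\mu_\alpha^\pm)$. Therefore, for large $M$,
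\[
\tau+S_\alpha^\pm\le-8(1-\mu_\alpha^\pm).
\]
At most one of these weights exceeds $\frac34$. If one does, then $|r|\ge M/4$, and the left side of~\eqref{e:K} is at most $-2$. Thus the numbers $\tau+K-|r|^2$ and $\tau+S_\alpha^\pm$ are all nonpositive, and at most one of them exceeds $-2$. It follows that $\tau+G(P)\le0$, so $\underline w$ is a subsolution.

\smallskip
\emph{Step 3: The upper bound.} Since $G\ge S_\alpha^\pm$, the function $w$ is a subsolution for the Hamiltonian $S_\alpha^\pm$. In $R_\alpha^\pm$ replace the absolute value, if present, by $\Theta_{\varrho(t)}$, where $\varrho>0$, $\varrho(0)=1$ and $-1\le\dot\varrho\le0$. By~\eqref{e:Theta} this gives a classical supersolution for $S_\alpha^\pm$, which lies above $g_1$ at $t=0$. As $\varrho(1)$ can be arbitrarily small, $w\le R_\alpha^\pm$ for $t\ge1$. In particular,
\begin{equation}\label{e:obst}
w\le m+\psi_\alpha-|z_\alpha|\qquad\text{for }t\ge1\text{ and all }\alpha.
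\end{equation}

The function $w$ is also a subsolution for $K-|r|^2$. On the range of $Dw$ this is the Hamiltonian of the control system $\dot y=a$, $\dot X=v(a)$, $\dot s=0$, $\dot z=b$, with running cost $|a|^2+|b|^2/4$ and controls in a large ball. Comparison with the value function~\cite{BCD} gives, for $t'<t$,
\[
w(t,Z)\le\sup\Big\{w(t',Z(t'))-\int_{t'}^t|\dot y|^2\Big\},
\]
where the supremum is over trajectories with $Z(t)=Z$.

Fix $Z$ and any $\delta>m(3)-w(3,Z)$. We iterate the last inequality over a fine partition of $[1,3]$ and use the Lipschitz continuity of $w$. This yields a trajectory ending at $Z$ such that
\[
w(t,Z(t))\ge m(3)-\delta+\int_t^3|\dot y|^2\qquad\text{for all }t\in[1,3].
\]
Let $J(t)=\int_t^3(|\dot y|^2-\dot\gamma^2)$ and $\omega=\delta-\min_{[1,3]}J$. By~\eqref{e:obst},
\begin{equation}\label{e:near}
\psi_\alpha(t,Z(t))-|z_\alpha(t)|\ge J(t)-\delta\ge-\omega.
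\end{equation}
The two functions $\pm(\sum_iy_i-\gamma)$ show that $J\le\delta$ and $\omega\ge0$. Moreover $y_i\ge-\omega$, $|\sum_iy_i-\gamma|\le\omega$, and each $y_i$ is either at most $\omega$ or at least $\gamma-\omega$.

On the interval $I_j\cap\{\gamma>36\omega\}$ exactly one coordinate is therefore at least $\gamma-\omega$, and by continuity its index is constant. Where $\gamma\le36\omega$ we have $|y|\le C\omega$. Hence $y=y_*+\xi$, where $y_*$ is the $y$-component of a track and $|\xi|\le C\omega$. Integration by parts gives
\begin{equation}\label{e:parts}
\Big|\int_t^3\dot y_{*,i}\,\dot\xi_i\Big|\le C\sqrt\vartheta\,\omega\qquad\text{for all }i.
\end{equation}
For small $\vartheta$ we deduce that $J(t)\ge\int_t^3|\dot\xi|^2-\omega/2$. Thus $\omega\le2\delta$ and $\int_1^3|\dot\xi|^2\le2\delta$.

By~\eqref{e:near} we have $|X(1)|_\infty\le\omega$. Expanding $v(\dot y_*+\dot\xi)$ and using~\eqref{e:parts}, we find $|X(3)-\int_1^3v(\dot y_*)|\le C\delta$. At $t=3$, \eqref{e:near} also gives $|s|\le x_3+\omega$ and $|y|+|z|\le C\omega$. Hence $\dist(Z,E')\le C\delta$. Together with Step 2, this proves the lemma with $F=w(3,\cdot)-m(3)$.
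\end{proof}

The Hamiltonian $G$ is affine on many segments. The next lemma removes this degeneracy at the price of one more variable $\zeta$, whose slope we denote by $\sigma$. For $L>0$ let
\[
\Pi(P,\sigma)=\prod_\pm\big(|P|^2+(\sigma\pm(L+1))^2-L^2\big)^2.
\]

\begin{lemma}\label{l:lift}
Let $V(t,Z)$ solve $\partial_tV+G(DV)=a\,\partial_s^2V$, where $G$ is any smooth function and $a\ge0$, and suppose that $\Lip V(0,\cdot)<L$. Put
\[
\tilde V(t,Z,\zeta)=\sup_{Z'}\big(V(t,Z-Z')+W(Z',\zeta)\big),\qquad W(Z,\zeta)=(L+1)|\zeta|-L|(Z,\zeta)|.
\]
Then $V+|\zeta|\le\tilde V\le V+(L+1)|\zeta|$. For every $\Lambda\ge0$, the function $\tilde V$ is a subsolution, and $V+(L+1)|\zeta|$ is a supersolution, of
\[
\partial_tw+G(D_Zw)+\Lambda\Pi(D_Zw,\partial_\zeta w)=a\,\partial_s^2w.
\]
\end{lemma}

\begin{proof}
The bounds are immediate, and the supersolution property follows from $\Pi\ge0$. Let $\varphi$ touch $\tilde V$ from above at $(t,Z,\zeta)$, and let $Z'$ attain the supremum. Freezing $Z'$ and $\zeta$, we see that $\varphi$ touches a translate of $V$. Hence $\partial_t\varphi+G(D_Z\varphi)\le a\,\partial_s^2\varphi$. Freezing $t$ and $Z-Z'$, we see that $D\varphi$ is a supergradient of $W$ at $(Z',\zeta)$. Since $W(Z',\zeta')\ge W(Z',0)+|\zeta'|$, necessarily $\zeta\ne0$. At such points $W$ is smooth and $\Pi(DW)=0$.
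\end{proof}

The last lemma shows that the slope of the collision~\eqref{e:U} can serve as a clock, even for smooth data. Fix a switch $h_0$ and a smooth $\chi\colon\R\to[0,1]$, equal to $1$ on $[-\frac13,\frac13]$ and supported in $(-\frac12,\frac12)$.

\begin{lemma}\label{l:clock}
There are $c_*>0$ and a smooth $2$-Lipschitz function $U_0$, equal to $|s|$ for large $|s|$, with the following property. For every switch $h$ sufficiently $\mathrm C^2$-close to $h_0$, the solutions of
\[
\partial_tU^\pm+h(\partial_sU^\pm)=\pm c_*\big|\chi(\partial_sU^\pm)-\mathbf 1_{\{t>1\}}\big|,\qquad U^\pm(0,\cdot)=U_0,
\]
both coincide with the function~\eqref{e:U} in the cone $|s|<c_*(t-1)$.
\end{lemma}

\begin{proof}
Let $\max_\varrho\{f,f'\}$ and $\min_\varrho\{f,f'\}$ denote $\frac12(f+f'\pm\Theta_\varrho(f-f'))$. Take $\varrho=c'(1-t)$ with $c'$ small, and let $U_0$ be the value of $\max_\varrho\{A_1,\min_\varrho\{A_2,A_3\}\}$ at $t=0$. For $t<1$ consider
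\[
\overline U=\max\nolimits_\varrho\{A_1,\min\{A_2,A_3\}\},\qquad\underline U=\max\{A_1,\min\nolimits_\varrho\{A_2,A_3\}\}.
\]
Each smoothing acts near one kink only. Let $\mu$ be the weight of $A_2$ there. By~\eqref{e:switch} and~\eqref{e:Theta}, in the respective smoothing zones,
\[
\partial_t\overline U+h(\partial_s\overline U)\ge(9c-2c')\mu(1-\mu),\qquad\partial_t\underline U+h(\partial_s\underline U)\le-(c-2c')\mu(1-\mu).
\]
We have $\chi(\partial_s\overline U)\le C\mu(1-\mu)$ in the first zone and $\chi(\partial_s\underline U)=0$ in the second. So, for small $c'$ and $c_*$, comparison gives $\underline U\le U^-\le U^+\le\overline U$. Thus $U^\pm(1,s)=|s|$. For $t>1$, Hopf's formula gives
\[
U^\pm=\max_{|q|\le1}\big(qs-(t-1)(h(q)\mp c_*(1-\chi(q)))\big).
\]
If $c_*$ is small and $|s|<c_*(t-1)$, these maxima and the one in~\eqref{e:U} are attained where $\chi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}~(B)]
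Take $G$, $g_1$, $F$ and $c$ from Lemma~\ref{l:fractal}, and let $L=\Lip g_1+1$. Changing $G$ outside a ball, we may assume that it has compact support. Write $Z=(x,\xi)$ with $x=(x_1,x_2)$ and $\xi=(x_3,s,y,z)$, and correspondingly $P=(p,P')$.

\smallskip
\emph{Step 1: A problem with four phases.} Take $d$ from Lemma~\ref{l:dent} with $\delta=1$, and choose $b$ such that $bd\le-L$ on $[-\frac12,\frac12]^2$. Let $t_1\le1$ be small, $t_2=t_1+3$ and $t_3=t_2+T$, where $T$ will be large. On the four successive intervals between $0,t_1,t_2,t_3,t_3+1$ we use the Hamiltonians
\[
G_0=-|P|^2-\sigma^2,\quad G_1=G+\Lambda\Pi,\quad G_2=\Pi,\quad G_3=\beta S(p/b)^2-\tfrac12|P'|^2+\sigma^4.
\]
Here $\beta>0$ is so small that $|D_pG_3|\le\frac14$ for $|p|\le L+b$.

For large $\Lambda$, every convex combination $\sum\mu_kG_k$ satisfies~\eqref{e:GN} on $\R^{82}$ with order $8$. Indeed, the eighth derivative in a direction $e$ is positive if $\mu_1+\mu_2>0$, or if $\mu_3>0$ and $e$ has a nonzero $p$-component. Failing this, the fourth derivative is positive if $\mu_3>0$ and $e$ has a nonzero $\sigma$-component. In all remaining cases the second derivative is negative.

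For small $t_1$, the method of characteristics gives a smooth $g_0$, with bounded derivatives of every positive order, which evolves classically under $\partial_tw=|Dw|^2$ into $g_1$ at time $t_1$. As datum we take $g_0(Z)+(L+1)\Theta_{t_1}(\zeta)$. Let $w^\eps$ be the solution with viscosity $\eps$ in the variable $s$ and $\eta^2\eps$ in all other variables, where $\eta\le1$ will be small. Let $\bar w$ be the solution whose only viscous term is $\eps\partial_s^2$, acting on $[t_2,t_3]$. With $\lambda=\sqrt{2\eps T}$, Lemma~\ref{l:error} gives
\begin{equation}\label{e:wbar}
|w^\eps-\bar w|\le C(T^{-1/2}+\eta)\lambda\qquad\text{for }t\le t_3+1,
\end{equation}
where $C$ is independent of $T$ and $\eta$.

In the first phase the variables separate. By~\eqref{e:Theta} and comparison, the $\zeta$-part of $\bar w$, minus $(L+1)^2t$, lies between $(L+1)|\zeta|$ and $(L+1)\Theta_{t_1-t}(\zeta)$. So $\bar w(t_1,\cdot)=g_1+(L+1)|\zeta|$ up to a constant. We apply Lemma~\ref{l:lift} in the next two phases. After adding a constant to the datum, we obtain
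\begin{equation}\label{e:t3}
F^\eps+|\zeta|\le\bar w(t_3,\cdot)\le F^\eps+(L+1)|\zeta|,\qquad F^\eps(Z)=\E\,F(Z+\lambda\mathcal Ne_s),
\end{equation}
where $\mathcal N$ is a standard Gaussian and $e_s$ is the unit vector in the direction $s$.

\smallskip
\emph{Step 2: Oscillations in the last phase.} Put $\tau=t-t_3$ and $\theta=\xi/\tau=(\theta_1,\theta')$, where $\theta_1$ is the $x_3$-component. For a small $\nu\le c/6$, let $Q_0=I\times\Omega$ be a nonempty open set on which
\[
\tfrac12<\tau<1,\quad|x|<\tfrac14,\quad0<\zeta<1,\quad-2\nu<\theta_1<-\nu,\quad|\theta'|<\nu/2.
\]
The functions $\Phi_k=\max_{|\sigma|\le k}(\sigma\zeta-\tau\sigma^4)$ are of class $\mathrm C^1$ for $\tau>0$, and $\Phi_1=\Phi_{L+1}$ on $Q_0$. Let $w^0=\Phi_1-|\xi|^2/2\tau$, which is smooth on $Q_0$.

Dropping the nonnegative term $\beta S^2$ and using the Hopf--Lax formula in $\xi$, we deduce from~\eqref{e:t3} that on $Q_0$
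\[
\bar w-w^0\le\sup_{\xi'}\E\,f(x,\xi'+\lambda\mathcal Ne_s),\qquad f(x,\xi'):=F(x,\xi')+\theta\cdot\xi'.
\]
Let $(\bar X,\bar s,0,0)$ be a point of $E$ nearest to $(x,\xi')$, at distance $\delta$. Since $|\bar s|\le\bar x_3$,
\begin{equation}\label{e:f}
f(x,\xi')\le-\tfrac c2\delta-\tfrac\nu2\bar x_3\le0.
\end{equation}
In particular $\bar w\le w^0$ on $Q_0$.

Choose $i$ with $\lambda/\nu\le3^{-i}<3\lambda/\nu$, and let $x\in3^{-i}\Z^2$. Suppose that $0<\bar x_3<3^{-i}$. Let $j>i$ be the first place in the expansion of $\bar X$ at which the digit has third coordinate $1$. Then $\bar x_3\le\frac32\,3^{-j}$. This digit has a nonzero first or second coordinate, so $(\bar x_1,\bar x_2)$ has distance at least $\frac12\,3^{-j}$ from the lattice $3^{1-j}\Z^2$, which contains $x$. Thus $\delta\ge\bar x_3/3\ge|\bar s|/3$. It follows that $\delta\ge|s'|/4$, where $s'$ is the $s$-component of $\xi'$. The same bound holds if $\bar x_3=0$. In all cases~\eqref{e:f} gives $f\le-\min\{c|s'|/8,\lambda/2\}$. Averaging, we get
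\begin{equation}\label{e:bad}
\bar w-w^0\le-c_3\lambda\qquad\text{on }Q_0\cap\{x\in3^{-i}\Z^2\},
\end{equation}
where $c_3>0$ depends only on $c$.

For the lower bound let $B$ be large, choose $j$ with $B\lambda\le3^{-j}<3B\lambda$, and put $\xi^*=(3^{-j},0,0,0)$. The set $E$ contains $(x,3^{-j},s,0,0)$ whenever $|s|\le3^{-j}$ and $x\in[-\frac12,\frac12]^2$ lies outside the open squares of side $3^{-j}$ centered at the points of $3^{1-j}\Z^2$. Hence, for $|x|\le\frac12$,
\begin{gather*}
F^\eps(x,\xi)\ge D_\eps(x)-L|\xi-\xi^*|-L\lambda\,\E(|\mathcal N|-B)_+,\\
D_\eps(x):=b\,3^{-j}\sum_{k\in\Z^2}d(3^jx-3k).
\end{gather*}
The supergradients of $D_\eps$ lie in $b\Gamma$, where $S(\cdot/b)$ vanishes. So the sum of $D_\eps$, of $\Phi_1$, and of the Hopf--Lax evolution of $-L|\xi-\xi^*|$ is a subsolution for $G_3$. The last summand is at least $-|\xi-\xi^*|^2/2\tau$. The speed of propagation in $x$ is at most $\frac14$, so on $Q_0$
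\[
\bar w-w^0\ge D_\eps(x)-\big(L\,\E(|\mathcal N|-B)_++6\nu B+9B^2\lambda\big)\lambda.
\]
Fix $B$ large and then $\nu$ small. For small $\eps$ we obtain $|\bar w-w^0|\le C\lambda$ on $Q_0$, and
\begin{equation}\label{e:good}
\bar w-w^0\ge-c_3\lambda/6\qquad\text{on }Q_0\cap\{x_1\in3^{1-j}(\Z+\tfrac12)\}.
\end{equation}

Now fix $T$ and $\eta$ such that the right side of~\eqref{e:wbar} is at most $c_3\lambda/12$. Dilating all variables except $s$ by $1/\eta$ turns the viscous term for $w^\eps$ into $\eps\Delta$. We keep the notation after this linear change, and from now on write $P$ for the full gradient in $\R^{82}$.

\smallskip
\emph{Step 3: Removing the time dependence.} We add three variables $s_1,s_2,s_3$ with slopes $q_1,q_2,q_3$. For a small $\iota>0$ put $\chi_k=\chi(q_k/\iota)$ and
\[
\mathcal G(P,q)=(1-\chi_1)G_0+\chi_1(1-\chi_2)G_1+\chi_1\chi_2(1-\chi_3)G_2+\chi_1\chi_2\chi_3G_3.
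\]
Let $G(t,\cdot)$ be the Hamiltonian in force at time $t$. On the range of $Dw^\eps$,
\begin{equation}\label{e:mis}
|\mathcal G(P,q)-G(t,P)|\le C_*\sum_{k=1}^3|\chi_k-\mathbf 1_{\{t>t_k\}}|,
\end{equation}
with $C_*$ independent of $\iota$ and $\eps$. Let $b_k=C_*t_k/c_*$, take switches $h_1,h_2,h_3$ close to $h_0$, and define
\[
H(P,q)=\mathcal G(P,q)+\sum_{k=1}^3\frac{b_k}{t_k}h_k(q_k/\iota),\qquad g=w^\eps(0,\cdot)+\sum_{k=1}^3b_kU_0(\iota s_k/b_k).
\]
The datum is smooth, has bounded derivatives of every positive order, and depends neither on $\eps$ nor on the $h_k$.

Let $U_k^\pm(t,s_k)=b_kU^\pm(t/t_k,\iota s_k/b_k)$, where $U^\pm$ is given by Lemma~\ref{l:clock} for $h_k$. Define $U_k$ in the same way from~\eqref{e:U}. The functions $U_k^\pm$ are $2\iota$-Lipschitz and solve
\[
\partial_tU_k^\pm+\frac{b_k}{t_k}h_k(\partial_{s_k}U_k^\pm/\iota)=\pm C_*\big|\chi(\partial_{s_k}U_k^\pm/\iota)-\mathbf 1_{\{t>t_k\}}\big|.
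\]
Let $U_k^{\pm,\eps}$ solve the same problems with viscosity $\eps$. By~\eqref{e:mis}, the functions $w^\eps+\sum_kU_k^{\pm,\eps}$ are, on each of the four time intervals, a classical supersolution and subsolution of~\eqref{e:HJ}. Let $Q$ be the product of $Q_0$ with a sufficiently small neighborhood of $0\in\R^3$. By comparison and Lemmas~\ref{l:error} and~\ref{l:clock},
\[
\Big|u^\eps-w^\eps-\sum_kU_k\Big|\le6\iota\sqrt{2\eps(t_3+1)}\le c_3\lambda/12\qquad\text{on }Q,
\]
once $\iota$ is fixed small enough. Therefore $u=w^0+\sum_kU_k$ on $Q$, which is smooth by (U1). By \eqref{e:bad} and \eqref{e:good}, every spatial ball in $Q$ whose radius is a large fixed multiple of $\sqrt\eps$ contains a point with $u^\eps-u\le-\frac56c_3\lambda$ and a point with $u^\eps-u\ge-\frac13c_3\lambda$. Lemma~\ref{l:osc} gives~\eqref{e:main}.

\smallskip
\emph{Step 4: Genuine nonlinearity.} It remains to choose the switches. Start with $h_1=h_2=h_3=h_0$, and let $K\subset\R^{85}$ be the closed ball of radius $\Lip g+1$. By Step 1, \eqref{e:GN} holds on $K$ with order $8$ for all directions in $\R^{82}\times\{0\}$. We adjoin the three remaining coordinates one at a time.

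Suppose that~\eqref{e:GN} holds on $K$ with order $k$ for the directions in a subspace $V$, and let $V'$ be spanned by $V$ and the $q_i$-axis. By compactness there is $c'>0$ such that the sum in~\eqref{e:GN} is at least $c'$ for all unit vectors $e\in V'$ whose $q_i$-component has modulus at most $c'$. Add $\omega^{-k-1/2}\sin(\pi\omega q)$ to $h_i$, where $\omega$ is a large integer. This perturbation vanishes at $-1,1,2$ and is small in $\mathrm C^k$. So $h_i$ remains an admissible switch, and~\eqref{e:GN} persists in these directions. For all other unit vectors $e\in V'$ we have $|\partial_e^{k+1}H|+|\partial_e^{k+2}H|\ge c''\sqrt\omega-C>0$ on $K$. After three such steps, $H$ is genuinely nonlinear on $K$, with order $14$.
\end{proof}

\begin{remark}\label{r:two}
If the data may depend on $\eps$, as in Theorem~\ref{t:Tartar}, then Lemma~\ref{l:dent} alone gives a counterexample in the plane. The polynomial $H=S^2$ is coercive and affine on no line. The periodic function $w=\sum_{z\in\Z^2}d(\cdot-3z)$ is a stationary solution of $\partial_tw+H(Dw)=0$: it is a subsolution because its supergradients lie in $\Gamma$, and a supersolution because $H\ge0$. In particular, periodic solutions need not converge to constants. For the data $g_\eps=\eps^{1/4}w(\cdot/\eps^{1/4})$, Lemma~\ref{l:error} gives $|u^\eps-g_\eps|\le C\sqrt{\eps t}$. Hence $Du^\eps\rightharpoonup0$, while the argument of Lemma~\ref{l:osc}, at scale $\eps^{1/4}$, shows that no subsequence converges strongly.
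\end{remark}

\end{document}
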